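\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\E}{\mathcal E}
\newcommand{\Sm}{\mathcal S}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\CZF}{\mathbf{CZF}}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\ax}[1]{\textup{\textbf{(#1)}}}
\newcommand{\PiS}{\ax{$\boldsymbol\Pi$S}}
\title{W-types, Choice and Sheaves in\\ Predicative Algebraic Set Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Van den Berg and Moerdijk proved that predicative categories with small maps are closed under sheaves on presentable sites. They left open whether two of their hypotheses are needed: fullness, and the axiom of multiple choice, which they used to show that W-types remain small. We decide both questions. Fullness can be weakened to exponentiation. The choice principle cannot be omitted, as they suspected, even in the presence of power sets and relativised dependent choice. We also locate the obstruction. For sites with non-empty finite covers, W-types are computed as in presheaves and remain small without any choice. Smallness can fail as soon as either ``non-empty'' or ``finite'' is dropped.
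\end{abstract}

\section{Introduction}

A predicative category with small maps is an abstract version of the category of classes of a constructive set theory, the small maps being those whose fibres are sets. These categories are meant to do for Aczel's $\CZF$ what toposes do for higher-order logic. For that they must be closed under sheaves, and van den Berg and Moerdijk proved in \cite{III} that they are, for sites with a presentation.

Their theorem comes with two reservations, both recorded in the introduction to \cite{III}. The first concerns the fullness axiom \ax F, which is used to identify the small maps of sheaves. An earlier announcement had claimed that the exponentiation axiom \PiS{} is enough, and in \cite{III} this claim is put in doubt.

The second concerns the axiom \ax{WS}, which says that W-types are sets. This is the basic principle of inductive definition in Martin-L\"of type theory, and one would like it to hold in sheaves whenever it holds in the base. In \cite{III} this is proved only with the help of the axiom of multiple choice \ax{AMC}, and the authors suspect that some such addition to $\CZF$ cannot be avoided.

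We settle both points. Exponentiation does suffice, for a short reason. Our main result is that the suspicion about W-types is correct: \ax{WS} is not inherited by sheaves. It fails for a site with one object and one arrow, over a base which has power sets and satisfies relativised dependent choice. On the other hand, no choice is needed if the covers are finite and non-empty, and we show by examples that neither of these conditions can be left out.

The counterexample rests on the following idea. In a Kripke model with two nodes, a well-founded tree at the root is mapped to a well-founded tree at the top, which bounds its height. Sheaves for a closed topology discard the top, and the bound disappears with it. We arrange that the top has small cardinals, while the root has a well-ordering of $\omega_1$ of nonstandard length. Realizability over the standard part then gives a model in which all W-types are sets, but in which induction along this well-ordering is unavailable.

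We now compare this with earlier work. Moerdijk and Palmgren \cite{MP00} stated that W-types in sheaves are computed as in presheaves. This is refuted in \cite[Section 4.4]{III}, by an example due to Lumsdaine and van den Berg. Theorem \ref{B} below gives a class of sites for which the statement is true. The axiom \ax{AMC} comes from \cite{MP02}. It was later replaced by a weaker principle, now called WISC \cite{BM14,B12}, but some choice principle has remained part of the stability theorems. Blass \cite{Bl} and Lumsdaine and Shulman \cite{LS} showed, from large cardinals, that certain free algebras and higher inductive types cannot be constructed in $\ZF$. Our obstruction is of a different kind: it needs no large cardinals, and it vanishes in the presence of power sets and full separation. For the basic theory of predicative sheaf models see also \cite{Ga,AGLW}.

The ingredients of our model have precedents. Friedman and \v S\v cedrov \cite{FS} used Kripke models built from different models of set theory to separate Replacement from Collection. Realizability with truth for $\CZF$ is due to Rathjen \cite{R05}. Standard parts of ill-founded models were studied by Friedman \cite{F73}, and Rathjen \cite{R12} interpreted $\CZF$ with power sets in power Kripke--Platek set theory.

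Two limitations should be stated. We do not find an axiom that is exactly equivalent to the inheritance of \ax{WS} by all sheaf models. And we keep the collection axiom throughout, so we do not resolve the deeper problem, going back to \cite{FS}, of how strong intuitionistic set theory is without it.

The paper is organised as follows. Section 2 recalls what we need from \cite{I,III} and states the main results. Section 3 removes fullness, and Section 4 treats finite covers. Section 5 introduces two sites and extracts a set-theoretic principle from the smallness of their W-types. Section 6 shows that this principle is unprovable.

\section{Preliminaries}

\subsection{Small maps and sheaves}

We use the terminology of \cite[Section 2]{III}. Throughout, $(\E,\Sm)$ is a predicative category with small maps, and we reason in its internal logic. Small maps satisfy descent along covers \ax{A2} and are closed under quotients \ax{A6}, and diagonals are small \ax{A9}. A subobject is \emph{bounded} if its inclusion is small. The following axioms are optional; all are stable under slicing.
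\begin{description}
\item[\PiS] For small $f$, the functor $\Pi_f$ preserves small maps.
\item[\ax{WS}] The W-type of a small map with small codomain is small.
\item[\ax{PS}] The power class object of a small object is small, in every slice.
\end{description}
The axiom \ax{PS} implies fullness \ax F, which implies \PiS.

A \emph{site} is an internal category with small codomain map, equipped with a Grothendieck topology. It is \emph{presentable} if every object has a small family of basic covering sieves, such that a sieve covers precisely when it contains a basic one. A map of presheaves or sheaves is called \emph{small} if it is pointwise small. We need the following results of \cite{III}.
\begin{description}
\item[(R1)] Presheaves form a predicative category with small maps, which inherits \PiS{} and \ax{WS} (Section 3 there).
\item[(R2)] For a presentable site there is a sheafification functor, and it preserves finite limits. If \PiS{} holds, it preserves small maps (Theorem 4.2, and Proposition 4.4 with its proof).
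\item[(R3)] Suppose that \PiS{} holds, that the site is presentable, and that every map of sheaves covered by a small map is small. Then the pointwise and the locally small maps of sheaves coincide, and they make the sheaves into a predicative category with small maps satisfying \PiS. Finite limits, universal quantifiers and $\Pi$-types are computed as in presheaves.
\end{description}
Fullness is a standing assumption in \cite[Section 4]{III}, but it enters the proof of (R3) only through Propositions 4.4 and 4.5 there. The first is (R2), and the second is the third hypothesis of (R3).

\subsection{W-types}

For a small map $f\colon B\to A$, the W-type $W_f$ is the initial algebra of the functor $P_f(Z)=\sum_{a\in A}Z^{B_a}$. We write $\sup$ for its structure map. By \cite[Theorem 6.13]{I} (see also \cite{B05}):
\begin{description}
\item[(R4)] A $P_f$-algebra is initial if and only if its structure map is an isomorphism and it has no proper subalgebras.
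\end{description}

Let $<$ be a relation on an object $Z$. A subobject $A\subseteq Z$ is \emph{progressive} if $x\in A$ whenever all $y<x$ belong to $A$.

\begin{lemm}\label{acc}
Suppose that the projection $f\colon\{(y,x):y<x\}\to Z$ onto the second coordinate is small. Then $Z$ has a least progressive subobject $\Acc$, and it is closed under predecessors. If $Z$ is small and \ax{WS} holds, then $\Acc$ is small.
\end{lemm}
\begin{proof}
Call $x$ the root of $\sup_xt\in W_f$. Call this tree \emph{correct} if, for every $y<x$, the tree $t(y)$ is correct and has root $y$. This is a definition by recursion into the object of bounded propositions, so correctness is bounded. By induction, two correct trees with the same root are equal.

Let $\Acc$ consist of the roots of correct trees. It is closed under predecessors. It is progressive, since the unique correct trees over the predecessors of $x$ can be assembled into one over $x$. By induction on $W_f$ it is contained in every progressive subobject. Under the final hypotheses it is a quotient of a small object.
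\end{proof}

The elements of $\Acc$ are called \emph{accessible}.

\subsection{Main results}

\begin{theo}\label{A}
If $(\E,\Sm)$ satisfies \PiS, then the sheaves on any presentable site form a predicative category with small maps satisfying \PiS, in which the pointwise and the locally small maps coincide.
\end{theo}

Say that a site has \emph{non-empty finite covers} if every covering sieve contains arrows $f_1,\dots,f_n$, with $n\ge1$, which generate a covering sieve.

\begin{theo}\label{B}
Suppose that $(\E,\Sm)$ satisfies \PiS. For a presentable site with non-empty finite covers, W-types in sheaves are computed as in presheaves. Hence the sheaves inherit \ax{WS}.
\end{theo}

Let $\Theta$ be $\CZF$ together with the power set axiom, relativised dependent choice, and the statement that every W-type is a set.

\begin{theo}\label{C}
(Assuming $\ZF$ is consistent.) There is a predicative category with small maps, built from the syntax of $\Theta$, which satisfies \ax{PS} and \ax{WS} and contains two presentable sites whose sheaves do not satisfy \ax{WS}. In the first site, every covering sieve contains a covering sieve generated by at most one arrow. In the second, every covering sieve is inhabited.
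\end{theo}

\section{Exponentiation}

In this section we prove Theorem \ref{A}. The point is to take images in presheaves first and to sheafify afterwards. In view of (R3), it suffices to prove the following.

\begin{prop}
Assume \PiS, and let the site be presentable. If a map of sheaves $G\colon A\to B$ is covered by a small map $F\colon X\to Y$, then $G$ is small.
\end{prop}
\begin{proof}
We are given a commuting square in which $Y\to B$ and $X\to Y\times_BA$ are locally surjective. Recall that if the inclusion of a subpresheaf into a sheaf is locally surjective, then the sheaf is the sheafification of the subpresheaf.

Let $I$ be the image of $X\to Y\times_BA$ in presheaves. The map $I\to Y$ is small by \ax{A6} in presheaves. Its sheafification is $Y\times_BA\to Y$, which is therefore small by (R2).

Next let $B'$ be the image of $Y\to B$ in presheaves, and put $A'=G^{-1}(B')$. The pullback of $A'\to B'$ along the cover of presheaves $Y\to B'$ is $Y\times_BA\to Y$. So $A'\to B'$ is small by \ax{A2} in presheaves. Its sheafification is $G$, and (R2) applies again.
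\end{proof}

\section{Finite covers}

In this section we assume \PiS{} and prove Theorem \ref{B}. We need a version of the well-foundedness of the multiset ordering \cite{DM}. The proof follows the inductive argument of Buchholz (see \cite{Ni}).

Let $<$ be as in Lemma \ref{acc}. For finite lists of elements of $Z$, write $K\ll L$ if $L$ is non-empty and every entry of $K$ is a predecessor of some entry of $L$. Lists over a small object form a small object, so Lemma \ref{acc} applies to $\ll$ as well.

\begin{lemm}\label{lists}
A list of $<$-accessible elements is $\ll$-accessible.
\end{lemm}
\begin{proof}
The empty list has no predecessors, so it is accessible. If $L$ is accessible and every entry of $K$ occurs in $L$, then $K$ is accessible, because every predecessor of $K$ is a predecessor of $L$.

We show next that the concatenation of accessible lists $L_1,L_2$ is accessible. We use induction on $L_1$, for all accessible $L_2$ at once. We may assume that $L_1$ is non-empty. Let $K\ll L_1L_2$. Since $K$ is finite, we can distribute its entries over two lists $K_1,K_2$, so that each entry of $K_i$ precedes an entry of $L_i$. Then $K_1\ll L_1$. The list $K_2$ is accessible, because either it is empty or $K_2\ll L_2$. By the induction hypothesis $K_1K_2$ is accessible, and hence so is $K$.

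It remains to treat lists $\langle x\rangle$ of length one, which we do by induction on $x$. Any $K\ll\langle x\rangle$ is a concatenation of lists $\langle y\rangle$ with $y<x$, and is therefore accessible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $F\colon Y\to X$ be a small map of sheaves, and let $W$ be its W-type in sheaves. The functor $P_F$ is computed as in presheaves. Thus an element of $W(a)$ is uniquely of the form $w=\sup_xt$, where $x\in X(a)$, and where $t$ assigns an element $t(g,y)\in W(b)$ to every $g\colon b\to a$ and $y\in Y(b)$ with $F(y)=x\cdot g$, subject to
\[ t(g,y)\cdot h=t(gh,y\cdot h). \]
Call the elements $t(g,y)$ the \emph{children} of $w$. The children of $w\cdot f$ are the elements of the form $t(fu,y)$, so they are children of $w$.

Apply Lemma \ref{acc}, in $\E$, to the relation ``is a child of'' on $\sum_aW(a)$. By the last observation $\Acc$ is a subpresheaf of $W$, and it is closed under $\sup$. To see that it is a subsheaf we prove the following, by induction on the $\ll$-accessible list $L$.

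\emph{Claim.} Let $w\in W(a)$, and let $f_1,\dots,f_n$, with $n\geq1$, generate a covering sieve $S$ on $a$. If every $w\cdot f_i$ occurs in $L$, then $w$ is accessible.

Let $v=t(g,y)$ be a child of $w=\sup_xt$. The covering sieve $g^*S$ contains arrows $h_1,\dots,h_k$, with $k\ge1$, which generate a covering sieve. Each $gh_l$ is of the form $f_iu$, and then $v\cdot h_l=t(f_iu,y\cdot h_l)$ is a child of $w\cdot f_i$. As $L$ is non-empty, $\langle v\cdot h_1,\dots,v\cdot h_k\rangle\ll L$. So $v$ is accessible by the induction hypothesis, and the claim follows.

By the claim and Lemma \ref{lists}, an element which is accessible on a covering sieve is accessible. So $\Acc$ is a subsheaf and a subalgebra of $W$, and hence equals $W$.

Now any \emph{subpresheaf} of $W$ closed under $\sup$ is progressive, and therefore equals $W$. By (R4), $W$ is the W-type of $F$ in presheaves. The last assertion of the theorem follows from (R1).
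\end{proof}

\section{Arbitrary covers}

We now describe the two sites of Theorem \ref{C}. Both depend on a bounded proposition $P$. We continue to assume \PiS.

\subsection{Two sites}

The site $\mathcal C_P$ has one object and one arrow. A sieve covers if it is maximal or if $P$ holds. The basic covers are the maximal sieve and, if $P$ holds, the empty sieve. This is the closed topology determined by $P$.

The site $\mathcal D_P$ is a poset with elements $u_n$ and $v_n$, for $n\in\mathbb N$. The order is generated by $u_{n+1}\le u_n$ and $v_n\le u_n$. Only the maximal sieve covers $v_n$. A sieve covers $u_n$ if it is maximal, or if $P$ holds and it contains $\{v_m:m\ge n\}$. Stability is clear. Local character holds because the $v_m$ have only maximal covers. The description gives a presentation, and every covering sieve is inhabited.

\begin{defi}
Let $<$ be a relation on $X$. A subobject $J\subseteq X$ is \emph{$P$-closed} if it is progressive and $P$ implies $J=X$.
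\end{defi}

\begin{prop}\label{reduce}
Suppose that the sheaves on $\mathcal C_P$, or those on $\mathcal D_P$, satisfy \ax{WS}. Then for every bounded relation $<$ on a small object $X$ there is a least $P$-closed subobject of $X$, and it is small.
\end{prop}
\begin{proof}
For a small object $Z$, let $\Delta Z$ be the sheafification of the constant presheaf. It is small by (R2). Subsheaves of $\Delta Z$ correspond to families $(A_z)_{z\in Z}$ of subsheaves of $1$. Here a subsheaf of $1$ is a downward closed class of objects which contains $d$ whenever it contains a sieve covering $d$. Bounded subsheaves correspond to bounded families.

A bounded relation on $\Delta Z$ is thus a bounded family $(R_{z',z})$ of subsheaves of $1$. A family $(A_z)$ is progressive precisely when, for all $z$ and $d$,
\[ \bigl(\forall z'\ \forall d'\le d\ (d'\in R_{z',z}\to d'\in A_{z'})\bigr)\ \to\ d\in A_z. \]
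By Lemma \ref{acc}, applied in sheaves, there is a least progressive family, and it is bounded.

For $\mathcal C_P$, the subsheaves of $1$ are the propositions implied by $P$. Take $Z=X$ and $R_{y,x}=(P\vee y<x)$. The progressive families are then exactly the $P$-closed subobjects.

For $\mathcal D_P$, take $Z=X\times\mathbb N$ and
\[ R_{(y,l),(x,k)}=\{d: y<x,\ l=k+1,\ d\le u_{k+1}\}. \]
This is a subsheaf of $1$, because every sieve covering $u_n$ contains $v_n$. Let $A$ be the least progressive family, and consider the bounded subobject
\[ I=\{x\in X:\forall k\ (u_0\in A_{x,k})\}. \]
We have $v_m\in A_{x,k}$ for all $m$, $x$ and $k$. Indeed, for $k\ge m$ the premise of progressiveness is vacuous, and for $k<m$ we use downward induction on $k$. Hence $P$ implies $I=X$. If all $y<x$ belong to $I$, then each $A_{y,k+1}$ with $y<x$ contains every object, so $x\in I$. Thus $I$ is $P$-closed.

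Given a $P$-closed subobject $J$, put
\[ B_{x,k}=\{v_m:m\in\mathbb N\}\cup\{u_n: n\in\mathbb N,\ x\in J\}. \]
This is a subsheaf of $1$, because $P$ implies $x\in J$. The family $B$ is progressive: for $d=u_n$ the premise, applied to $d'=u_{\max(n,k+1)}$, shows that all $y<x$ belong to $J$. Hence $A\subseteq B$, and so $I\subseteq J$.
\end{proof}

\subsection{Rankings}

We turn the conclusion of Proposition \ref{reduce} into a single sentence of set theory. Work in $\CZF$. Let $<$ be a relation on a set $X$, let $p$ be a set, and let $P$ be the proposition $0\in p$.

\begin{defi}
A \emph{ranking modulo $P$} is a set $R$ of pairs $\langle x,z\rangle$, with $x\in X$, such that $\langle x,z\rangle\in R$ and $y<x$ imply
\[ P\ \vee\ \exists z'\in z\ \langle y,z'\rangle\in R. \]
An element of $X$ is \emph{ranked} if it is in the domain of such a ranking.
\end{defi}

Being a ranking is a bounded property, but being ranked is not.

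\begin{lemm}\label{ranked}
The class of ranked elements is $P$-closed.
\end{lemm}
\begin{proof}
If $P$ holds, then $\{\langle x,\emptyset\rangle\}$ is a ranking for any $x\in X$. Suppose that all $y<x$ are ranked. Strong collection gives a set of triples $(y,R,z)$, each consisting of a ranking $R$ and a pair $\langle y,z\rangle\in R$, in which every $y<x$ occurs. Let $z^*$ be the set of their third components. The union of their second components, together with $\langle x,z^*\rangle$, is a ranking.
\end{proof}

So if the least $P$-closed class is always a set, we obtain:
\begin{description}
\item[(Rk)] For all $p$, $X$ and $<$ there is a $P$-closed set $Z\subseteq X$ all of whose elements are ranked.
\end{description}

\section{A model of constructive set theory}

This section is devoted to the following result, from which we derive Theorem \ref{C} at the end. The metatheory is now classical.

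\begin{theo}\label{indep}
If $\ZF$ is consistent, then $\Theta$ does not prove \ax{Rk}.
\end{theo}

We first assume that $\ZFC$ has a transitive model. This assumption is removed in Section \ref{end}.

\subsection{Names}

Let $N=L_\kappa$ be the minimal transitive model of $\ZFC$. Keisler and Morley \cite{KM} proved that every countable model of $\ZFC$ has a proper elementary end extension. Let $N'$ be a countable such extension of $N$. It is an $\omega$-model of $V=L$. Call an ordinal of $N'$ \emph{standard} if it belongs to $N$. Since $V_\alpha^{N'}=V_\alpha^N$ for standard $\alpha$, the model $N$ consists of the elements of $N'$ of standard rank. In particular, nonstandard ordinals exist.

There is no least nonstandard ordinal. If $\beta$ were one, then $L_\beta^{N'}$ would be $N$. So $N'$ would believe that $\ZFC$ has a transitive model, which is false in $N$.

Fix a nonstandard ordinal $\nu$. Let $M$ be a generic extension of $N'$ by the collapse of $\nu$ to $\omega_1$ with countable conditions. Then:
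\begin{enumerate}
\item[(i)] $M$ is a model of $\ZFC$ with the same ordinals as $N'$, and $L^M=N'$.
\item[(ii)] Every $\omega$-sequence of elements of $N'$ which lies in $M$ lies in $N'$. In particular, $\omega_1$ is the same in $N$, $N'$ and $M$.
\item[(iii)] $M$ contains a relation $E$ on $\omega_1$ which it believes to be a well-ordering of type $\nu$.
\item[(iv)] If a property definable in $M$ holds of all nonstandard ordinals, then the least ordinal with this property is standard. In particular, if all elements of a set of $M$ belong to $N$, then their ranks have a standard bound.
\end{enumerate}

In $M$, define by recursion a \emph{name} to be a pair $a=(a^\circ,\bar a)$, where $\bar a\in L$ and $a^\circ$ is a set of names $b$ with $\bar b\in\bar a$. We call $\bar a$ the \emph{label} of $a$. By induction on $y\in L$, the names with label $y$ form a set. For $y\in L$ we have the names
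\[ \check y=(\{\check x:x\in y\},\,y),\qquad y^\sharp=(\{b:\bar b\in y\},\,y). \]
A name is \emph{standard} if its label belongs to $N$. If $a$ is standard, so is every $b\in a^\circ$. Since $N$ is well-founded:
\begin{equation}\label{wf}
\text{there is no sequence of standard names with $a_{n+1}\in a_n^\circ$ for all $n$.}
\end{equation}

The names form the root of a Kripke structure with two nodes, whose top is $L$. For bounded formulas we write $\models$ for forcing at this root. It is defined in $M$ by these clauses.
\begin{itemize}
\item $\models a\in b$ iff $a\in b^\circ$, and $\models a=b$ iff $a=b$.
\item The clauses for $\bot$, $\wedge$ and $\vee$ are the usual ones.
\item $\models\phi\to\psi$ iff $\phi\to\psi$ is true of the labels, and $\models\phi$ implies $\models\psi$.
\item $\models\exists x\in a\,\phi(x)$ iff $\models\phi(b)$ for some $b\in a^\circ$.
\item $\models\forall x\in a\,\phi(x)$ iff this formula is true of the labels, and $\models\phi(b)$ for all $b\in a^\circ$.
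\end{itemize}
Whatever is forced is true of the labels.

The only name forced to be the unordered pair of $a$ and $b$ is $(\{a,b\},\{\bar a,\bar b\})$. So there is also a unique name forced to be their ordered pair. We denote it by $[a,b]$. It determines $a$ and $b$, and its label is $\langle\bar a,\bar b\rangle$.

\subsection{Realizability}

Let $U$ be the set, in $M$, of all names whose label has rank below $\nu$. It contains the standard names. To each formula we assign a non-empty set of $M$. Atomic formulas and $\bot$ receive $\{*\}$, and
\[ \tau(\phi\wedge\psi)=\tau\phi\times\tau\psi,\qquad \tau(\phi\vee\psi)=\tau\phi+\tau\psi,\qquad \tau(\phi\to\psi)=(\tau\psi)^{\tau\phi}, \]
\[ \tau(\forall x\,\phi)=(\tau\phi)^U,\qquad \tau(\exists x\,\phi)=U\times\tau\phi, \]
all computed in $M$. Bounded quantifiers are treated as abbreviations.

Let $\phi$ have standard names as parameters. We call $\phi$ \emph{true} if it holds in $N$ of their labels. By elementarity, this is the same as holding in $L^M$. For $r\in\tau\phi$ we define $r\Vdash\phi$, outside $M$, as follows.
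\begin{itemize}
\item For $\phi$ atomic or $\bot$: $\ *\Vdash\phi$ iff $\models\phi$.
\item $(r,s)\Vdash\phi\wedge\psi$ iff $r\Vdash\phi$ and $s\Vdash\psi$.
\item $\mathrm{inl}(r)\Vdash\phi\vee\psi$ iff $r\Vdash\phi$, and similarly for $\mathrm{inr}$.
\item $r\Vdash\phi\to\psi$ iff $\phi\to\psi$ is true, and $r(s)\Vdash\psi$ whenever $s\Vdash\phi$.
\item $r\Vdash\forall x\,\phi(x)$ iff $r(a)\Vdash\phi(a)$ for all standard $a$.
\item $(a,r)\Vdash\exists x\,\phi(x)$ iff $a$ is standard and $r\Vdash\phi(a)$.
\end{itemize}
Realizers must belong to $M$, but only the witnesses are required to be standard. When we describe a function in $M$, it is understood to take a default value wherever the description is meaningless or leads outside $U$.

\begin{lemm}
Realized formulas are true. The realized sentences are closed under intuitionistic logic with equality.
\end{lemm}
\begin{proof}
The first assertion follows by induction. For $\forall$ we use that every $y\in N$ is the label of the standard name $\check y$.

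For the second, interpret derivations by typed $\lambda$-terms in $M$, as in modified realizability. The extra truth condition in the introduction of an implication holds, because realized hypotheses are true and the derivation is valid in $N$. Substitution of equals is realized by the identity, since $a=b$ is realized only when $a$ and $b$ are the same name.
\end{proof}

\begin{lemm}\label{bounded}
For every bounded formula $\phi(\vec x)$ there is a function $c_\phi$ in $M$ such that, for standard $\vec a$, the following are equivalent:
\[ \text{$\phi(\vec a)$ is realized};\qquad \models\phi(\vec a);\qquad c_\phi(\vec a)\Vdash\phi(\vec a). \]
\end{lemm}
\begin{proof}
We use induction on $\phi$, omitting parameters. The atomic case and conjunction are immediate. For a disjunction, $M$ can select a forced disjunct, since $\models$ is definable in $M$. For $\exists x\in a\,\psi$, it uses the axiom of choice to select $b\in a^\circ$ with $\models\psi(b)$, and such a $b$ is standard.

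For $\psi\to\chi$ take $\lambda s.\,c_\chi$. This is a realizer if the implication is forced. Conversely, if $r$ is a realizer and $\models\psi$, then $r(c_\psi)\Vdash\chi$, so $\models\chi$.

For $\forall x\in a\,\psi$ take $\lambda b.\,\lambda s.\,c_\psi(b)$. The truth conditions for the implications $b\in a\to\psi(b)$, taken together, say that $\forall x\in a\,\psi$ is true. The remaining conditions concern exactly the $b\in a^\circ$.
\end{proof}

Consequently, a sentence $\forall\vec x\,\exists y\,\forall\vec z\,\phi$ with $\phi$ bounded is realized as soon as we can define in $M$ a witness for $y$ which is standard, and makes $\phi$ forced, for all standard $\vec x$ and $\vec z$.

\subsection{The axioms}

\begin{prop}\label{axioms}
Every axiom of $\Theta$ is realized.
\end{prop}
\begin{proof}
Every axiom is true, since $N$ satisfies $\ZFC$. This takes care of the truth condition for the outermost implication of each axiom.

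\emph{Extensionality.} If $\models a\subseteq b\wedge b\subseteq a$, then $a^\circ=b^\circ$ and $\bar a=\bar b$. Now apply Lemma \ref{bounded}.

\emph{Empty set, infinity, pairing, union, bounded separation and power set.} The witnesses are $\check0$, $\check\omega$, the pair described above, and
\begin{gather*}
\Bigl(\bigcup_{b\in a^\circ}b^\circ,\ \bigcup\bar a\Bigr),\\
\bigl(\{b\in a^\circ:\ \models\phi(b)\},\ \{y\in\bar a:\phi(y)\}\bigr),\\
\bigl(\{b:\ b^\circ\subseteq a^\circ,\ \bar b\subseteq\bar a\},\ \mathcal P^L(\bar a)\bigr).
\end{gather*}
In the second label, $\phi$ is evaluated at the labels of its parameters. All these labels belong to $N$ by elementarity. The name $\check\omega$ is forced to satisfy the usual bounded description of the natural numbers.

\emph{Set induction.} Let $e\Vdash\forall x\,(\forall y\in x\,\phi(y)\to\phi(x))$. Then $\forall x\,\phi(x)$ is true. In $M$, define by recursion on names
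\[ h(a)=e(a)(k_a),\qquad\text{where } k_a(b)(*)=h(b)\text{ for }b\in a^\circ. \]
By external induction on the rank of $\bar a$, we have $h(a)\Vdash\phi(a)$ for all standard $a$.

\emph{Strong collection.} Let $e\Vdash\forall x\in a\,\exists y\,\phi(x,y)$. For $x\in a^\circ$ write $e(x)(*)=(y_x,r_x)$. Then $y_x$ is standard and $r_x\Vdash\phi(x,y_x)$. In $M$, let $\alpha$ be the least ordinal such that all the labels $\bar y_x$ lie in $V_\alpha$ and $L$ satisfies $\forall x\in\bar a\,\exists y\in V_\alpha\,\phi(x,y)$. Every nonstandard ordinal has these properties, so $\alpha$ is standard by (iv). Put
\[ b^\circ=\{y_x:x\in a^\circ\},\qquad \bar b=\{y\in V_\alpha^L:\ L\text{ satisfies }\exists x\in\bar a\,\phi(x,y)\}. \]
Since each $\phi(x,y_x)$ is true, $b$ is a name, and it is standard. The formulas
\[ \forall x\in a\,\exists y\in b\,\phi(x,y)\qquad\text{and}\qquad\forall y\in b\,\exists x\in a\,\phi(x,y) \]
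are both true. The first is realized by sending $x\in a^\circ$ to $y_x$ and $r_x$. The second is realized by choosing in $M$, for each $y\in b^\circ$, some $x$ with $y_x=y$, and returning $x$ and $r_x$.

\emph{Subset collection} follows from the power set axiom and strong collection \cite{AR}.

\emph{Relativised dependent choice.} Suppose that
\[ e\Vdash\forall x\,\bigl(\phi(x)\to\exists y\,(\phi(y)\wedge\psi(x,y))\bigr)\qquad\text{and}\qquad r_0\Vdash\phi(a_0). \]
In $M$, define sequences by $e(a_n)(r_n)=(a_{n+1},(r_{n+1},s_n))$. As $M$ is an $\omega$-model, all $a_n$ are standard, $r_n\Vdash\phi(a_n)$ and $s_n\Vdash\psi(a_n,a_{n+1})$. The sequence of labels $(\bar a_n)_n$ belongs to $N'$ by (ii), and hence to $N$ by (iv). So
\[ g=\bigl(\{[\check n,a_n]:n\in\omega\},\ (\bar a_n)_n\bigr) \]
is a standard name. It is forced to be a function on $\check\omega$ starting at $a_0$. The formula
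\[ \forall n\in\check\omega\ \forall x,y\ \bigl(\langle n,x\rangle\in g\wedge\langle n+1,y\rangle\in g\to\phi(x)\wedge\psi(x,y)\bigr) \]
is true. Its premise is realized only at the triples $(\check n,a_n,a_{n+1})$, where we return $(r_n,s_n)$.

\emph{W-types.} For $f\colon B\to A$, call a class $Z$ \emph{$f$-closed} if $\langle a,t\rangle\in Z$ whenever $a\in A$ and $t$ is a function from $f^{-1}(a)$ to $Z$. The W-type is the least $f$-closed class.

In $\CZF$ with power sets, it suffices to find one $f$-closed set. Indeed, the intersection $W$ of its $f$-closed subsets is then a set, and is $f$-closed. Every element of $W$ has the form $\langle a,t\rangle$ with $t$ taking values in $W$. So, by set induction, $W$ is contained in every $f$-closed class.

The existence of an $f$-closed set has the form $\forall A,f\,\exists Z\,\forall a,t\,\phi$ with $\phi$ bounded. Given standard names $A$ and $f$, let $w\in N$ be the least set closed in this sense for $\bar A$ and $\bar f$, as computed in $L$. Take $Z=w^\sharp$. Suppose it is forced that $a\in A$ and that $t$ is a function from $f^{-1}(a)$ to $Z$. Then the same is true of the labels, so $\langle\bar a,\bar t\rangle\in w$. Hence $[a,t]\in Z^\circ$, as required.
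\end{proof}

\begin{prop}\label{fails}
The sentence \ax{Rk} is not realized.
\end{prop}
\begin{proof}
Take the standard names
\[ p=(\emptyset,\{0\}),\qquad X=\check\omega_1,\qquad {<}=\bigl(\{[\check\eta,\check\xi]:\eta\mathrel E\xi\},\ \omega_1\times\omega_1\bigr). \]
The proposition $P$, that is $0\in p$, is true but not forced.

Suppose that \ax{Rk} is realized. We obtain a standard name $Z$ which is forced to be $P$-closed, and for which it is realized that all its elements are ranked. As $P$ is true, $\bar Z$ contains $\omega_1$.

We claim that $\check\xi\in Z^\circ$ for all $\xi<\omega_1$. Suppose that $\check\eta\in Z^\circ$ for all $\eta\mathrel E\xi$. Since $\omega_1\subseteq\bar Z$, we have $\models\forall y\in X\,(y<\check\xi\to y\in Z)$. Hence $\check\xi\in Z^\circ$. The set $\{\xi:\check\xi\in Z^\circ\}$ belongs to $M$, so the claim follows by induction along $E$ in $M$.

There is an infinite descending sequence of nonstandard ordinals below $\nu$. By (iii) it gives, outside $M$, a sequence $(\xi_n)$ with $\xi_{n+1}\mathrel E\xi_n$. It is realized that $\check\xi_0$ is ranked. So there are standard names $R$ and $z_0$ such that $R$ is forced to be a ranking and $[\check\xi_0,z_0]\in R^\circ$.

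Since $P$ is not forced, the ranking condition yields $z_1\in z_0^\circ$ with $[\check\xi_1,z_1]\in R^\circ$, then $z_2\in z_1^\circ$ with $[\check\xi_2,z_2]\in R^\circ$, and so on. This contradicts \eqref{wf}.
\end{proof}

\subsection{Conclusion}\label{end}

\begin{proof}[Proof of Theorem \ref{indep}]
If $\ZFC$ has a transitive model, the theorem follows from Propositions \ref{axioms} and \ref{fails}.

In general, suppose we are given a derivation of \ax{Rk} from $\Theta$. For this derivation, the argument above uses only a finite fragment $T$ of $\ZFC+V{=}L$ in $N$ and $N'$, and uses elementarity for only finitely many formulas. Choose $n\ge2$ so that these formulas and the axioms of $T$ are all $\Sigma_n$.

By reflection, $\ZFC$ proves that there is a least $\kappa$ for which $L_\kappa$ satisfies $T$ and $\Sigma_n$-collection, and that it is countable. Kaufmann \cite{Ka} proved that a countable $L_\kappa$ satisfying $\Sigma_n$-collection has a proper $\Sigma_n$-elementary end extension. Such an extension satisfies $T$. It has no least nonstandard ordinal, since the assertion that no $L_\beta$ satisfies $T$ and $\Sigma_n$-collection is $\Pi_1$.

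So the argument goes through in $\ZFC$ and refutes the given derivation. Thus $\ZFC$, and with it $\ZF$, is inconsistent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We use the syntactic construction of \cite[Sections 5, 6 and 8]{I}. The definable classes of $\Theta$ form a category with small maps, in which a map is small if its fibres are sets. Its exact completion $\E$ is a predicative category with small maps, containing the classes as a full Heyting subcategory. Every object of $\E$ is covered by a class, and every subobject of a class is a class. A map is small precisely when it is covered by a small map of classes.

By \ax{A9}, the fibres of a small map of $\E$ are, after passing to a cover, quotients of sets by bounded equivalence relations. So, in the internal logic, every small object is isomorphic to a set, and the bounded subobjects of a set are its subsets. The power class object of a set is therefore its power set. By (R4), the W-type of a function between sets is its set-theoretic W-type. Since smallness descends along covers, $\E$ satisfies \ax{PS} and \ax{WS}.

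Let $\Gamma$ be the class of triples $(p,X,{<})$, with $<$ a relation on the set $X$. The slice $\E/\Gamma$ also satisfies \ax{PS} and \ax{WS}. It contains a generic such triple, and hence the sites $\mathcal C_P$ and $\mathcal D_P$.

Suppose that the sheaves on one of these sites satisfy \ax{WS}. By Proposition \ref{reduce}, the generic $X$ has a least $P$-closed subobject, and this subobject is small. It is therefore a definable family of sets, indexed by $\Gamma$. By Lemma \ref{ranked} it consists of ranked elements. So $\Theta$ proves \ax{Rk}, contrary to Theorem \ref{indep}.
\end{proof}

Aczel \cite{A86} showed that the regular extension axiom makes every class inductively defined by a set of rules into a set. The least $P$-closed class is defined by a set of rules, so Theorem \ref{indep} and Lemma \ref{ranked} show that W-types cannot take the place of that axiom.

\begin{coro}
(Assuming $\ZF$ is consistent.) Even with power sets and relativised dependent choice, $\CZF$ with small W-types does not prove that the class inductively defined by a set of rules is a set.
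\end{coro}

\end{document}
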